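# A short elementary proof of Bakan's theorem on polynomial density in $L^p(\mu)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakan proved that the polynomials are dense in $L^p(\mathbb R,\mu)$ exactly when $d\mu=w^p\,d\nu$, where $\nu$ is finite and the polynomials are dense in the weighted uniform space $C_w^0$. His theorem also characterizes these weights by an extremal condition on real-rooted polynomials. We prove both assertions from textbook facts. The representation follows from one sum and a scaling argument. The extremal condition, previously deduced from de Branges' theorem, follows from Lagrange interpolation and Helly's theorem, without entire functions.

## 1. The theorem

All function spaces are real. Let $\mathcal P$ denote the polynomials and $C_c$ the compactly supported continuous functions on $\mathbb R$.

A *weight* is an upper semicontinuous function $w:\mathbb R\to[0,1]$ such that $x^nw(x)$ is bounded for every $n\ge0$. The space $C_w^0$ consists of the continuous $f$ with $w(x)f(x)\to0$ as $|x|\to\infty$. It carries the seminorm
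$$\|f\|_w=\sup_{\mathbb R}w|f|\le\|f\|_\infty .$$
We call $w$ *fundamental* if $\mathcal P$ is dense in $C_w^0$. Multiplication by cut-off functions shows that $C_c$ is dense in $C_w^0$. So $w$ is fundamental as soon as the closure of $\mathcal P$ contains $C_c$.

Fix a function $\theta$ and a constant $C$ such that
$$0\le\theta(t)\le \frac{C}{1+t}\quad(t\ge0),\qquad \lim_{t\downarrow0}\frac{\theta(t)}t=\infty. \tag{1}$$
Let $\mathcal P_N^*$ be the set of real polynomials $P$ of degree $N$ with only real simple zeros and with $P(0)=1$. Given a weight $w$, put $\sigma=1$ if $w(0)>0$ and $\sigma=0$ if $w(0)=0$. With the convention $1/0=\infty$, define
$$F(P)=\sum_{P(\lambda)=0}\frac{\theta(|\lambda|)}{|\lambda|}+\sum_{P(\lambda)=0}\frac1{w(\lambda)\,|\lambda|^\sigma\,|P'(\lambda)|},\qquad m_N=\inf_{P\in\mathcal P_N^*}F(P).$$

**Theorem.**

**(A)** *Let $0<p<\infty$, and let $\mu$ be a positive Borel measure on $\mathbb R$ with finite moments of all orders. Then $\mathcal P$ is dense in $L^p(\mu)$ if and only if $d\mu=w^p\,d\nu$ for some finite positive Borel measure $\nu$ and some fundamental weight $w$.*

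**(B)** *A weight $w$ is fundamental if and only if $m_N\to\infty$. If it is not fundamental, then $\sup_{N\ge2}m_N<\infty$.*

This contains the whole of the main theorem of [1], Theorem 4.1. Part (B) is its final clause, "i.e. $w$ satisfies (4.1.3)". In [1] it is assumed that $p\ge1$, that $\mu$ has unbounded support, and that $ce^{-\alpha t}\le\theta(t)\le C/(1+t)$, which implies (1). We write $\inf$ where [1] writes $\min$; attainment plays no role.

## 2. Earlier proofs and what is new

**Part (A).** The proof in [1] uses de Branges' theorem [6] in the form given by Sodin and Yuditskii [11], together with a perturbation lemma for entire functions. Bakan later covered $0<p<\infty$ [3]. The simplest proofs I know are the following two.

* Borichev and Sodin [5, §2] treat the analogue for exponentials in $L^2$. They approximate one test function, sum the errors with geometrically growing coefficients, and apply the Riesz–Mergelyan density criterion.
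* Poltoratski [8, Theorem 3.1], and again [9, Theorem 4], takes a countable dense family $f_n$ and a double array of polynomials with $\|f_n-s_{n,k}\|_{L^p(\mu)}<4^{-(n+k)}$. He sets $1/w=1+\sum_{n,k}2^{n+k}|f_n-s_{n,k}|$, so that $\|f_n-s_{n,k}\|_w\to0$ for each $n$.

Both proofs build the weight so that prescribed sequences converge. We observe that convergence is unnecessary, because a linear subspace that lies within distance $1$ of every vector is dense. One polynomial per function and the plain sum of the errors therefore suffice. There is no double array, no growing coefficients and no auxiliary density criterion. The idea of building the weight from approximation errors is Bakan's, and the use of a dense family is taken from Poltoratski.

**Part (B).** This is the larger simplification. Neither short proof above addresses (B). The only derivation I know is Bakan's [1, Lemma 4.1]; see also [2]. It starts from de Branges' theorem, whose known proofs use the Krein–Milman theorem with function theory in a half-plane [4, 6, 8], or a study of Chebyshev sets [11]. It then passes between entire functions and polynomials by means of three further results:

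* a version of Krein's theorem;
* an approximation theorem for polynomial divisors of entire functions;
* a theorem on strictly normal families of polynomials.

Our proof uses none of these, and it takes no limit of polynomials or of measures. The new step is to normalize a polynomial $R$ at the point $i$. One bound for $(1/R)'$ on the line $\operatorname{Im}z=1$ then gives all the control of the zeros that is needed.

Steps 1 and 2 of Section 4.2 are classical, and we prove them in full. Step 1 is the argument of M. Riesz and Mergelyan [7]. Step 2 combines de la Vallée Poussin's formula for the error on a finite set with the use of Helly's theorem in Chebyshev approximation [10]. The idea of approaching de Branges' condition through Chebyshev approximation is due to Sodin and Yuditskii [11].

**Facts used without proof.** Besides basic integration theory, including the density of $C_c$ in $L^p(\mu)$, we use two theorems. Both are needed only for (B).

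* *Stone–Weierstrass.* A subalgebra of $C_0(\mathbb R)$ that separates points and has no common zero is uniformly dense in $C_0(\mathbb R)$.
* *Helly.* If finitely many convex sets in $\mathbb R^d$ have empty intersection, then some $d+1$ or fewer of them have empty intersection.

## 3. Proof of (A)

Suppose $d\mu=w^p\,d\nu$ with $\nu$ finite and $w$ fundamental. For $f\in C_c$ and $q\in\mathcal P$,
$$\int|f-q|^p\,d\mu\le\nu(\mathbb R)\,\|f-q\|_w^p .$$
Since $C_c$ is dense in $L^p(\mu)$, so is $\mathcal P$.

Conversely, suppose $\mathcal P$ is dense in $L^p(\mu)$. Let $f_1,f_2,\dots$ be uniformly dense in $C_c$. Choose polynomials $q_k$ with $\int|f_k-q_k|^p\,d\mu<2^{-k}$. By adding a small multiple of a high power of $x$, we may assume $\deg q_k\ge k$. Put
$$V=1+\sum_{k\ge1}|f_k-q_k|^p,\qquad d\nu=V\,d\mu,\qquad w=V^{-1/p},$$
with $w=0$ where $V=\infty$.

Then $\nu(\mathbb R)\le\mu(\mathbb R)+1$. In particular $V<\infty$ $\mu$-almost everywhere, so $d\mu=w^p\,d\nu$. The function $V\ge1$ is a supremum of continuous functions, so $w$ is upper semicontinuous with values in $[0,1]$. By construction,
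$$w\,|f_k-q_k|\le1\quad\text{on }\mathbb R,\text{ for every }k. \tag{2}$$

For large $|x|$, (2) reads $w|q_k|\le1$. Hence $x^kw$ is bounded, and $w$ is a weight.

By (2), the distance $d(f)=\inf_{q\in\mathcal P}\|f-q\|_w$ is at most $1$ for every $f_k$, and hence for every $f\in C_c$. But $d(tf)=t\,d(f)$ for all $t>0$. So $d=0$ on $C_c$, and $w$ is fundamental. $\qquad\blacksquare$

## 4. Proof of (B)

Let $S=\{x:w(x)>0\}$. Call a real polynomial $R$ of degree $N\ge2$ *admissible* if its zeros are simple and lie in $S$. Summing over these zeros $\lambda$, put
$$L_Rg=\sum_\lambda\frac{g(\lambda)}{R'(\lambda)},\qquad A(R)=\sum_\lambda\frac1{w(\lambda)|R'(\lambda)|}.$$
Clearly $|L_Rg|\le A(R)\|g\|_w$.

The Lagrange interpolant of $g$ at the zeros of $R$ is
$$\sum_\lambda \frac{g(\lambda)\,R(z)}{R'(\lambda)(z-\lambda)}.$$
Its coefficient of $z^{N-1}$ is $L_Rg$ times the leading coefficient of $R$. Therefore
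$$L_Rg=0\iff g\text{ agrees on the zeros of }R\text{ with a polynomial of degree}\le N-2. \tag{3}$$
Interpolating $g=1$ gives
$$\frac1{R(z)}=\sum_\lambda\frac1{R'(\lambda)(z-\lambda)}. \tag{4}$$

### 4.1. If $m_N\not\to\infty$, then $w$ is not fundamental

There are $M<\infty$ and polynomials $P\in\mathcal P_N^*$ of arbitrarily large degree with $F(P)\le M$. By (1), their zeros satisfy $|\lambda|\ge\delta$ for some $\delta>0$ independent of $P$. Their zeros lie in $S$ because $F(P)$ is finite. So the polynomials $R=x^\sigma P$ are admissible.

* If $\sigma=0$, put $M'=M$ and $f(x)=-x/\max(x^2,\delta^2)$. Then $L_Rf=1/R(0)=1$ by (4).
* If $\sigma=1$, put $M'=M+1/w(0)$ and $f(x)=\max(1-|x|/\delta,\,0)$. Then $L_Rf=1/R'(0)=1$.

In both cases $A(R)\le M'$, and $f\in C_w^0$ does not depend on $P$. Given $q\in\mathcal P$, take $P$ of degree at least $\deg q+2$. By (3),
$$1=L_R(f-q)\le M'\,\|f-q\|_w .$$
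Thus $f$ is not in the closure of $\mathcal P$.

### 4.2. If $w$ is not fundamental, then $m_N$ is bounded

**Step 1: a function that cannot be approximated.** Let $X$ be the closure of $\mathcal P$ in $C_w^0$, and put
$$u=\frac1{1+x^2},\qquad v=\frac x{1+x^2},\qquad\text{so that}\quad v+iu=\frac1{x-i}.$$

Suppose $u,v\in X$. Division with remainder by $1+x^2$ gives $u\mathcal P\subset X$, and hence also $v\mathcal P\subset X$. Since $u$ and $v$ are bounded, it follows that $uX\subset X$ and $vX\subset X$. So $X$ contains the algebra generated by $u$ and $v$. This algebra is uniformly dense in $C_0(\mathbb R)$ by the Stone–Weierstrass theorem, because $u>0$ and $v/u=x$. Then $X\supset C_c$ and $w$ is fundamental, a contradiction.

We may therefore fix $f\in\{u,v\}$ and $K\ge1$ such that
$$\|f-q\|_w>1/K\qquad\text{for all }q\in\mathcal P. \tag{5}$$
In particular $S$ is infinite, since otherwise a polynomial would interpolate $f$ on $S$.

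**Step 2: for each $N\ge2$ there is an admissible $R$ of degree $N$ with**
$$|R(i)|=1,\qquad A(R)\le K. \tag{6}$$

In the $(N-1)$-dimensional space of polynomials of degree at most $N-2$, consider the closed convex sets
$$E_x=\{q:\ w(x)|f(x)-q(x)|\le1/K\},\qquad x\in S.$$
By (5) they have no common point. Any $N-1$ of them have compact intersection, because the values at $N-1$ distinct points are coordinates on this space. Hence finitely many of them have no common point. By Helly's theorem there are $N$ distinct points $\lambda\in S$ with $\bigcap_\lambda E_\lambda=\emptyset$. (If the theorem gives fewer, add points of $S$.)

Let $R$ be a real polynomial of degree $N$ with these zeros, scaled so that $|R(i)|=1$. Put
$$t=\frac{L_Rf}{A(R)},\qquad g(\lambda)=f(\lambda)-t\,\frac{\operatorname{sgn}R'(\lambda)}{w(\lambda)}.$$
Then $L_Rg=0$. By (3), some $q$ of degree at most $N-2$ satisfies $w(\lambda)|f(\lambda)-q(\lambda)|=|t|$ at all $N$ points. As $q\notin\bigcap_\lambda E_\lambda$, we have $|t|>1/K$. Using (4) at $z=i$, we obtain
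$$A(R)\le K|L_Rf|\le K\,|L_Rv+iL_Ru|=\frac K{|R(i)|}=K .$$

**Step 3: the zeros of $R$.** Differentiate (4), and use $w\le1$ and (6):
$$\bigl|(1/R)'(x+i)\bigr|\le\sum_\lambda\frac1{|R'(\lambda)|}\le K\qquad(x\in\mathbb R). \tag{7}$$
Since $|R(i)|=1$, the case $x=0$ gives
$$\sum_\lambda\frac1{1+\lambda^2}=-\operatorname{Im}\frac{R'(i)}{R(i)}\le K. \tag{8}$$
Integrating (7) gives $|1/R(x+i)|\ge1-K|x|$. Thus $|R(x+i)|\le2$ for $|x|\le1/(2K)$.

Let $Q$ be obtained from $R$ by deleting any number, possibly zero, of its factors $x-\lambda$. Since $|x+i-\lambda|\ge\max(1,|x-\lambda|)$, we have
$$|Q(x)|\le|R(x+i)|\qquad(x\in\mathbb R). \tag{9}$$

Fix $0<\delta\le1/(4K)$. If $w(0)=0$, use upper semicontinuity to take $\delta$ so small that $w<1/(2K)$ on $(-\delta,\delta)$. This $\delta$ does not depend on $N$.

*We claim that $R$ has at most $\sigma$ zeros in $(-\delta,\delta)$.* Every zero satisfies $w(\lambda)|R'(\lambda)|\ge1/K$, by (6). Each of the following two cases contradicts this.

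* If $\sigma=0$ and $\lambda$ is a zero in $(-\delta,\delta)$, then (9) with one factor deleted gives $w(\lambda)|R'(\lambda)|\le2w(\lambda)<1/K$.
* If $\lambda\ne\lambda'$ are two zeros in $(-\delta,\delta)$, then (9) with two factors deleted gives $w(\lambda)|R'(\lambda)|\le2|\lambda-\lambda'|<1/K$.

**Step 4: normalization at $0$.** If $\sigma=0$, let $Q=R$. If $\sigma=1$, let $Q=R/(x-a)$, where $a$ is a zero of $R$ of least modulus. By the claim, all zeros of $Q$ satisfy $|\lambda|\ge\delta$. By (9), $0<|Q(0)|\le1$. Put
$$P=Q/Q(0)\in\mathcal P^*_{N-\sigma}.$$

At each zero $\lambda$ of $P$ we have
$$\frac{\theta(|\lambda|)}{|\lambda|}\le\frac C{|\lambda|+\lambda^2}\le\frac C{\delta(1+\lambda^2)},\qquad |R'(\lambda)|\le2|\lambda|^\sigma|P'(\lambda)|.$$
The second inequality uses $|Q'(\lambda)|\le|P'(\lambda)|$ and, when $\sigma=1$, the bound $|\lambda-a|\le2|\lambda|$. Summing over $\lambda$ and applying (8) and (6), we get
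$$m_{N-\sigma}\le F(P)\le\frac{CK}\delta+2K\qquad\text{for every }N\ge2 .$$
This proves (B). $\qquad\blacksquare$

**Remark.** The proof also gives a criterion without $\theta$ or $\sigma$: *a weight $w$ is fundamental if and only if*
$$\inf\bigl\{\,|R(i)|\,A(R):\ R\text{ admissible},\ \deg R=N\,\bigr\}\longrightarrow\infty ,$$
where $\inf\emptyset=\infty$. If $w$ is not fundamental, Step 2 bounds these infima by $K$. For the converse, (3) and (4) give
$$1\le|R(i)|\,A(R)\,\bigl(\|u-q_1\|_w+\|v-q_2\|_w\bigr)$$
for all polynomials $q_1,q_2$ of degree at most $N-2$. If $w$ is fundamental, the last factor can be made arbitrarily small for large $N$.
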